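\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\mfld}{\mathcal{M}\mathrm{fld}^{\diamond}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
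\DeclareMathOperator*{\colim}{colim}

\title{Bundle maps are thickened embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka proved that compact smooth manifolds and codimension zero embeddings,
taken up to products with an interval, form an $\infty$-category equivalent to
that of finite spaces over $BO$. We give a short, direct proof. One formula
turns any map of tangent bundles into an embedding of thickened manifolds, and
the same formula supplies the required isotopies. The proof uses no pushouts,
handle decompositions, general position or immersion theory.
\end{abstract}

\tableofcontents

\section{Introduction}

All manifolds in this note are smooth and of pure dimension, and corners are
allowed. We write $I=[-1,1]$.

Let $\mfld$ be the $\infty$-category of compact manifolds and codimension zero
embeddings, with each $X$ identified with its thickening $X\times I$
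(Notation~\ref{not:category}). Such an embedding identifies tangent spaces, so
the stable tangent bundle defines a functor
\[
\tau\colon \mfld\longrightarrow \Spc^{\mathrm{finite}}_{/BO}
\]
(Construction~\ref{con:functor}). An object of the target is a space of finite
CW homotopy type together with a map to $BO$. Our purpose is to simplify the
proof of the following result.

\begin{theorem}[Tanaka \cite{tanaka}]\label{thm:main}
The functor $\tau$ is an equivalence of $\infty$-categories.
\end{theorem}

\begin{remark}[Precedents]
Tanaka first constructs pushouts in $\mfld$ and verifies their universal
property. He then uses handle decompositions to reduce the theorem to maps out of
a point. His introduction also sketches a proof of full faithfulness from the
Smale--Hirsch theorem.

The classification of objects is older. See Mazur~\cite{mazur},
Wall~\cite[Proposition~5.1]{wall}, and the versions for moduli spaces due to
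Waldhausen~\cite{waldhausen} and Aouina~\cite[Theorem~4.2]{aouina}. We borrow two
ideas from this literature. One, from Mazur's stable equivalence theorem, is that
a map $X\to Y$ preserving tangent bundles can be made into an embedding
$X\to Y\times\RR^n$ with trivial normal bundle. The other is to realize a map to
$BO$ by a disk bundle over a framed manifold; our proof of essential surjectivity
is this classical argument.
\end{remark}

Finite spaces are closed under finite colimits, and colimits over $BO$ are
computed on underlying spaces. So the result from which \cite{tanaka} starts is,
for us, a consequence:

\begin{corollary}
Every finite diagram in $\mfld$ has a colimit.
\end{corollary}

Our geometric input compares two sequences of spaces. A \emph{bundle map} is a
continuous map of vector bundles that takes each fiber by a linear isomorphism to
a fiber. The map of bases that it covers is arbitrary.

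\begin{notation}[$E_n$, $B_n$, $\delta$]
For compact manifolds $X,Y$ of the same dimension, let
\begin{align*}
E_n(X,Y)&=\{\text{embeddings } X\times I^n\to Y\times I^n\},\\
B_n(X,Y)&=\{\text{bundle maps } TX\oplus\RR^n\to TY\oplus\RR^n\}.
\end{align*}
Define $\delta\colon E_n(X,Y)\to B_n(X,Y)$ by differentiating along $X\times 0$.
Thus $\delta j$ is given over $x$ by
$dj_{(x,0)}\colon T_xX\oplus\RR^n\to T_yY\oplus\RR^n$, where $y$ is the
$Y$-coordinate of $j(x,0)$. The map $\delta$ commutes with the \emph{thickening
maps} $j\mapsto j\times\id_I$ and $\phi\mapsto\phi\oplus1$.
\end{notation}

\begin{defn}
A \emph{lifting problem} for a map $\delta\colon E\to B$ is a pair of maps
$j\colon S^{k-1}\to E$ and $\phi\colon D^k\to B$ with
$\delta j=\phi|_{S^{k-1}}$. Here $k\geq0$ and $S^{-1}=\emptyset$. The problem is
\emph{solved} if $j$ has an extension $J\colon D^k\to E$ with $\delta J=\phi$. A
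\emph{homotopy} of lifting problems is a homotopy through such pairs.
\end{defn}

\begin{theorem}\label{thm:lift}
Suppose that $X$ embeds in $\RR^n$. Then every lifting problem for
$\delta\colon E_0(X,Y)\to B_0(X,Y)$ becomes, after $n$ thickenings, homotopic to
a solved one.
\end{theorem}

Here is the idea. Regard $X$ as a subset of $\RR^n$, and let $v^\top$ be the
component of $v\in\RR^n$ tangent to $X$ at $x$. For a smooth bundle map
$\phi\colon TX\to TY$ covering $f$, consider
\[
G_t(x,v)=\bigl(f(x)-t\,\phi(v^\top),\ \ tx+v-t\,v^\top\bigr),\qquad 0\le t\le1,
\]
with the first entry retracted back to $Y$. Near $X\times0$, the map $G_1$ is an
embedding whatever $f$ may be. If $f$ is already an embedding and $\phi=df$, then
every $G_t$ is an embedding there, and $G_0=f\times\id$. Both claims come down to
the invertibility of a $2\times2$ block matrix.

Section~\ref{sec:functor} identifies the effect of $\tau$ on mapping spaces with
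$\delta$. Section~\ref{sec:formula} proves Theorem~\ref{thm:lift}, and
Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main}.

\subsection{Motivations}

The usual way to compare thickened embeddings with bundle maps takes several
steps, each carried out in families. One passes to embeddings with framed normal
bundle by uniqueness of tubular neighborhoods, then to immersions by general
position, and then to bundle maps by the Smale--Hirsch theorem or by general
position again. The proof in \cite{tanaka} replaces these tools by a long
analysis of maps out of a smoothed double mapping cylinder. Our aim is to show
that calculus and linear algebra suffice.

The formula also gives a uniform statement. The number $n$ in
Theorem~\ref{thm:lift} depends on neither $Y$ nor $k$, whereas general position
requires more thickenings as $k$ grows.

\begin{remark}
Unlike \cite{tanaka}, we approximate continuous maps by smooth ones, using a
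partition of unity (Lemma~\ref{lem:prepare}). Tanaka's pushouts are also designed
to carry over to Liouville sectors, about which we make no claim.
\end{remark}

\subsection{Convention: embeddings and families}

An \emph{embedding} of a compact manifold is an injective smooth map with
everywhere injective derivative. No condition is imposed at boundaries or
corners. Spaces of embeddings carry the $C^\infty$ topology, and spaces of bundle
maps carry the compact-open topology. A family is only required to be continuous
in its parameter. We write $\Sing$ for the singular complex and $Y^\circ$ for the
interior of a manifold $Y$.

\section{Thickened manifolds and their tangent bundles}\label{sec:functor}

\subsection{Preliminaries on manifolds}

We use three textbook facts.
\begin{enumerate}[(M1)]
\item A compact manifold embeds in some Euclidean space.
\item A submanifold of $\RR^m$ without boundary is a smooth retract of an open
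neighborhood \cite[Chapter~6]{lee}.
\item A compact manifold $Y$ has an isotopy of embeddings $c_s\colon Y\to Y$,
$s\in[0,1]$, with $c_0=\id$ and $c_1(Y)\subset Y^\circ$.
\end{enumerate}
For (M3), use a partition of unity to patch together the vector fields
$\partial_1+\dots+\partial_d$ on charts modeled on $\RR_{\ge0}^d$. The result
points strictly inward along the boundary, and $c_s$ is its flow.

\subsection{The category and the functor}

The following definitions are those of \cite[Section~2]{tanaka}.

\begin{notation}[$\mfld$]\label{not:category}
Compact $d$-manifolds form a simplicial category whose morphism complexes are the
singular complexes of the spaces of embeddings. Take the colimit of these
categories over $d$ along the functors $-\times I$. Its homotopy coherent nerve
is $\mfld$. Any two objects are represented by manifolds $X,Y$ of the same
dimension, and
\[
\hom_{\mfld}(X,Y)\simeq\colim_n\Sing E_n(X,Y).
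\]
\end{notation}

Let $GL=\bigcup_d GL_d(\RR)$. We recall the classical description of spaces over
a classifying space~\cite{ddk}. The homotopy quotient is an equivalence from the
$\infty$-category of $GL$-spaces, with underlying weak equivalences inverted, to
$\Spc_{/BGL}\simeq\Spc_{/BO}$. If $P$ is a principal $GL$-bundle over a compact
manifold, then the mapping space from $P$ to $Q$ in this $\infty$-category is
$\Sing\Map^{GL}(P,Q)$, the complex of equivariant maps.

\begin{construction}[$\tau$]\label{con:functor}
The stable frame bundle $\Fr(X)$ is the union over $n$ of the frame bundles of
$TX\oplus\RR^n$. It is a principal $GL$-bundle, and it is functorial for
codimension zero embeddings by differentiation. The projections
$\Fr(X\times I)=\Fr(X)\times I\to\Fr(X)$ are natural equivalences, so $\Fr$
defines a functor on $\mfld$. We let $\tau$ be $\Fr$ followed by the homotopy
quotient. Thus $\tau(X)$ is $X$ with the map classifying its stable tangent
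bundle.
\end{construction}

\begin{prop}\label{prop:hom}
On the mapping space from $X$ to $Y$, the functor $\tau$ is identified with
\begin{equation}\label{eq:colim}
\delta\colon\colim_n\Sing E_n(X,Y)\longrightarrow\colim_n\Sing B_n(X,Y).
\end{equation}
\end{prop}

\begin{proof}
A bundle map is the same thing as an equivariant map of frame bundles, so there
is an injection
\[
\colim_n\Sing B_n(X,Y)\longrightarrow\Sing\Map^{GL}(\Fr(X),\Fr(Y)).
\]
It is also surjective. Indeed, the orthonormal frames of $TX$, for any metric,
form a compact set. A simplex of equivariant maps therefore carries them into the
frame bundle of $TY\oplus\RR^n$ for some $n$. By equivariance it then carries all
frames of $TX\oplus\RR^n$ there, and so comes from $B_n(X,Y)$.

The inclusion at $0$ is a homotopy inverse of the projection
$\Fr(X\times I^n)\to\Fr(X)$. Hence $\tau$ sends $j\in E_n(X,Y)$ to the composite
\[
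\Fr(X)\longrightarrow\Fr(X\times I^n)\xrightarrow{\ dj\ }\Fr(Y\times I^n)
\longrightarrow\Fr(Y),
\]
which is the map induced by $\delta j$.
\end{proof}

\section{Embeddings from bundle maps}\label{sec:formula}

\begin{setup}
Fix compact manifolds $X,Y$ of the same dimension, with embeddings
$X\subset(-1,1)^n$ and $Y\subset\RR^m$. Tangent spaces are regarded as linear
subspaces of $\RR^n$ and $\RR^m$. When a point $x\in X$ is understood, $v^\top$
denotes the orthogonal projection of $v\in\RR^n$ to $T_xX$.

By (M2), choose a smooth retraction $\pi\colon U\to Y^\circ$ with $U\subset\RR^m$
open. For $y\in Y^\circ$, the derivative $d\pi_y$ is the identity on $T_yY$.

Finally, fix a lifting problem $(j,\phi)$ for $\delta\colon E_0(X,Y)\to
B_0(X,Y)$. It consists of bundle maps $\phi_p\colon TX\to TY$ for $p\in D^k$,
covering maps $f_p\colon X\to Y$, and embeddings $j_p$ for $p\in S^{k-1}$. On
$S^{k-1}$ we have $f_p=j_p$ and $\phi_p=df_p$.
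\end{setup}

\subsection{Two routine lemmas}

\begin{lemma}\label{lem:prepare}
After a homotopy of the lifting problem, each $f_p$ takes values in $Y^\circ$,
and the $f_p$ and $\phi_p$ are smooth and depend continuously on $p$ in the
$C^\infty$ topology.
\end{lemma}

\begin{proof}
The homotopy $(c_s\circ j,\ dc_s\circ\phi)$ given by (M3) achieves the first
condition. Reparametrizing $D^k$ radially, we may also assume that
$\phi_p=dj_{p/|p|}$ for $|p|\ge\frac12$.

Record $\phi_p$ as the function
\[
u_p=(f_p,A_p)\colon X\to\RR^m\times\Hom(\RR^n,\RR^m),\qquad
A_p(x)v=\phi_p(v^\top).
\]
Conversely, call a continuous function $(g,A)$ of this kind \emph{admissible} if,
for all $x$, we have $g(x)\in U$ and $d\pi_{g(x)}\circ A(x)$ is injective on
$T_xX$. These linear maps then form a bundle map $TX\to TY$ covering $\pi g$,
which is smooth if $(g,A)$ is. The function $u_p$ is admissible and gives back
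$\phi_p$. As $D^k\times X$ is compact, there is an $\eta>0$ such that any
function uniformly within $\eta$ of some $u_p$ is admissible.

By uniform continuity, there are a finite smooth partition of unity
$\{\lambda_i\}$ on $X$ and points $x_i\in X$ such that
$\bar u_p=\sum_i\lambda_i\,u_p(x_i)$ is within $\eta$ of $u_p$ for all $p$. Put
$\chi(p)=\min(1,\,2-2|p|)$. The admissible functions
\[
u_p+s\,\chi(p)\,(\bar u_p-u_p),\qquad s\in[0,1],
\]
define a homotopy of $\phi$ that is fixed on $S^{k-1}$ and stays over $Y^\circ$.
At $s=1$ the family is $C^\infty$-continuous. Indeed, it equals $\bar u_p$ for
$|p|\le\frac12$, and both $u_p$ and $\bar u_p$ are $C^\infty$-continuous for
$|p|\ge\frac12$.
\end{proof}

From now on we assume that $(j,\phi)$ is as in Lemma~\ref{lem:prepare}.

\begin{lemma}\label{lem:shrink}
Let $G_c\colon X\times[-r,r]^n\to\RR^N$ be a $C^\infty$-continuous family of
smooth maps, indexed by a compact metric space $C$. Suppose that each $G_c$ is
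injective on $X\times0$, and that $dG_c$ is injective at every point of
$X\times0$. Then there is an $\epsilon>0$ such that every $G_c$ restricts to an
embedding of $X\times[-\epsilon,\epsilon]^n$.
\end{lemma}

\begin{proof}
By compactness, all $dG_c$ are injective on a common neighborhood of $X\times0$.
So if no $\epsilon$ works, there are $c_i\in C$ and points $a_i\ne b_i$
approaching $X\times0$ with $G_{c_i}(a_i)=G_{c_i}(b_i)$. Pass to a subsequence so
that $c_i\to c$, $a_i\to a$ and $b_i\to b$. Since $G_c$ is injective on
$X\times0$, we have $a=b$. In a convex chart at $a$, we may assume that the unit
vectors $w_i=(a_i-b_i)/|a_i-b_i|$ converge to some $w$. Then
\[
0=\frac{G_{c_i}(a_i)-G_{c_i}(b_i)}{|a_i-b_i|}
=\int_0^1(dG_{c_i})_{b_i+s(a_i-b_i)}(w_i)\,ds\ \longrightarrow\ (dG_c)_a(w),
\]
contradicting the injectivity of $(dG_c)_a$.
\end{proof}

\subsection{The maps \texorpdfstring{$G_{p,t}$}{G} and their derivatives}

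\begin{construction}[$G_{p,t}$]
For $p\in D^k$ and $t\in[0,1]$, set
\begin{equation}\label{eq:G}
G_{p,t}(x,v)=\Bigl(\pi\bigl(f_p(x)-t\,\phi_p(v^\top)\bigr),\ \
tx+v-t\,v^\top\Bigr).
\end{equation}
By compactness there is an $r\in(0,1]$ for which this defines a
$C^\infty$-continuous family of maps $X\times[-r,r]^n\to Y\times I^n$. Note that
\begin{equation}\label{eq:core}
G_{p,t}(x,0)=(f_p(x),\,tx)\qquad\text{and}\qquad G_{p,0}(x,v)=(f_p(x),\,v).
\end{equation}
\end{construction}

\begin{example}
Let $X=Y$ be an interval about $0$ in $\RR$, let $f_p$ be the constant map to
$0$, and let $\phi_p$ be the identity of $\RR$ on each fiber. Then
$G_{p,1}(x,v)=(-v,x)$ is a quarter turn. The new coordinate remembers the point
$x$ that $f_p$ forgets.
\end{example}

\begin{notation}[$L_{p,t}$]
Let $\alpha\colon TX\to TY$ be a fiberwise linear map covering $f_p$, not
necessarily invertible on fibers. Define a fiberwise linear map
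$L_{p,t}(\alpha)\colon TX\oplus\RR^n\to TY\oplus\RR^n$ covering $f_p$ by
\[
L_{p,t}(\alpha)(\xi,w)=\bigl(\alpha(\xi)-t\,\phi_p(w^\top),\ \
t\xi+w-t\,w^\top\bigr).
\]
\end{notation}

\begin{lemma}\label{lem:matrix}
\begin{enumerate}[(a)]
\item The derivative of $G_{p,t}$ along $X\times0$ is $L_{p,t}(df_p)$.
\item If $\alpha=\phi_p$, or if $t=1$, then $L_{p,t}(\alpha)$ is invertible on
every fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:core}, the derivative in the direction $(\xi,0)$ is
$(df_p(\xi),t\xi)$. Since $d\pi$ is the identity on $T_{f_p(x)}Y$, the derivative
in the direction $(0,w)$ is $(-t\phi_p(w^\top),\,w-tw^\top)$.

(b) Split $\RR^n=T_xX\oplus(T_xX)^\perp$. Then $L_{p,t}(\alpha)$ is the direct
sum of the identity of $(T_xX)^\perp$ and
\[
\begin{pmatrix}\alpha&-t\phi_p\\ t&1-t\end{pmatrix}\colon
T_xX\oplus T_xX\longrightarrow T_{f_p(x)}Y\oplus T_xX.
\]
Let $(\xi,w)$ be in the kernel of this matrix. If $t=1$, the second row gives
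$\xi=0$, and then the first gives $w=0$. If $\alpha=\phi_p$, the first row gives
$\xi=tw$, and then the second gives $(t^2-t+1)w=0$. As $t^2-t+1>0$, again $w=0$
and $\xi=0$.
\end{proof}

The path $t\mapsto L_{p,t}(\phi_p)$ is a version of the familiar rotation that
exchanges the two summands of $V\oplus V$ up to sign.

\subsection{Proof of Theorem~\ref{thm:lift}}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Consider the compact set
\[
C=\bigl(D^k\times\{1\}\bigr)\cup\bigl(S^{k-1}\times[0,1]\bigr).
\]
For $(p,t)\in C$, the map $G_{p,t}$ is injective on $X\times0$ by
\eqref{eq:core}, because either $t>0$ or $f_p=j_p$. Its derivative is invertible
along $X\times0$ by Lemma~\ref{lem:matrix}, because either $t=1$ or
$df_p=\phi_p$. Write $\mu_s(x,v)=(x,sv)$. By Lemma~\ref{lem:shrink}, there is an
$\epsilon\in(0,r]$ such that, for all $(p,t)\in C$,
\begin{equation}\label{eq:deltaG}
G_{p,t}\circ\mu_\epsilon\in E_n(X,Y)\qquad\text{and}\qquad
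\delta(G_{p,t}\circ\mu_\epsilon)=L_{p,t}(df_p)\circ(1\oplus\epsilon).
\end{equation}

Now deform the thickened problem $(j_p\times\id,\ \phi_p\oplus1)$ in three
stages:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{parameter}&\text{embeddings, }p\in S^{k-1}&\text{bundle maps, }p\in D^k\\
\hline
s\text{ from }1\text{ to }\epsilon&(j_p\times\id)\circ\mu_s&\phi_p\oplus s\\
t\text{ from }0\text{ to }1&G_{p,t}\circ\mu_\epsilon&
L_{p,t}(\phi_p)\circ(1\oplus\epsilon)\\
s\text{ from }0\text{ to }1&G_{p,1}\circ\mu_\epsilon&
L_{p,1}\bigl((1-s)\phi_p+s\,df_p\bigr)\circ(1\oplus\epsilon)
\end{array}
\]
Each stage begins where the previous one ends, since $G_{p,0}=f_p\times\id$ and
$L_{p,0}(\phi_p)=\phi_p\oplus1$. The last column consists of bundle maps by
Lemma~\ref{lem:matrix}(b). For $p\in S^{k-1}$ we have $\phi_p=df_p$, so by
\eqref{eq:deltaG} the map $\delta$ takes the middle column to the last one. Thus
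the table is a homotopy of lifting problems.

By \eqref{eq:deltaG}, the problem at which it ends is solved by the family
$J_p=G_{p,1}\circ\mu_\epsilon$, $p\in D^k$.
\end{proof}

\section{Proof of the equivalence}\label{sec:proofs}

\subsection{Full faithfulness}

\begin{prop}\label{prop:ff}
The functor $\tau$ is fully faithful.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:hom}, we must show that \eqref{eq:colim} is a homotopy
equivalence. It suffices to show that every lifting problem for it is homotopic
to a solved one, where we identify $(D^k,S^{k-1})$ with
$(\Delta^k,\partial\Delta^k)$. Indeed, the case $k=0$ gives surjectivity on
$\pi_0$, and the cases $k\geq1$ give the vanishing of all relative homotopy sets.

Since $\Delta^k$ is a finite simplicial set, any such problem comes from a
lifting problem $(j,\phi)$ for $\delta\colon E_a(X,Y)\to B_a(X,Y)$, for some $a$.
Put $X'=X\times I^a$ and $Y'=Y\times I^a$, so that $E_n(X',Y')=E_{a+n}(X,Y)$.
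Restricting to $X\times0$ and projecting from $Y'$ to $Y$ defines maps
\[
\rho\colon B_n(X',Y')\longrightarrow B_{a+n}(X,Y)
\]
that commute with $\delta$ and with thickening. They are homotopy equivalences,
because $TX'=(TX\oplus\RR^a)\times I^a$, likewise for $Y'$, and $I^a$ contracts
to $0$.

Hence $\phi$ is homotopic, relative to $S^{k-1}$, to $\rho\phi'$ for some
$\phi'\colon D^k\to B_0(X',Y')$ extending $dj$. The pair $(j,\phi')$ is a lifting
problem for $E_0(X',Y')\to B_0(X',Y')$. By (M1) and Theorem~\ref{thm:lift}, some
thickening of it is homotopic to a solved problem. Applying $\rho$ to this
homotopy shows the same for $(j,\phi)$.
\end{proof}

\subsection{Finite spaces are framed manifolds}

The next lemma is usually obtained from smooth regular
neighborhoods~\cite{hirsch}. We include a direct proof.

\begin{lemma}\label{lem:framed}
Every finite CW complex is homotopy equivalent to a compact codimension zero
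submanifold $N$ of a Euclidean space.
\end{lemma}

\begin{proof}
A finite CW complex is homotopy equivalent to a finite simplicial complex
\cite[Theorem~2C.5]{hatcher}, hence to a subcomplex of the standard simplex in
some $\RR^l$. The radial projection $x\mapsto x/\max_i x_i$ takes this subcomplex
homeomorphically to a union $K$ of faces of the cube $[0,1]^l$. Each of these
faces has the form $Q=Q_1\times\dots\times Q_l$, with every $Q_i$ equal to
$\{0\}$, $\{1\}$ or $[0,1]$.

Choose a smooth non-increasing function $b\colon[0,\infty)\to[0,1]$ that equals
$1$ near $0$ and vanishes on $[\frac13,\infty)$. The function
\[
h(x)=\sum_{Q\subset K}\ \prod_{i=1}^l b\bigl(\dist(x_i,Q_i)\bigr)
\]
on $\RR^l$ is smooth, compactly supported, and at least $1$ on $K$. Choose a
regular value $c\in(0,1)$. Then $N=\{h\ge c\}$ is a compact codimension zero
submanifold containing $K$.

Let $\theta\colon\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac13]$
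and to $1$ on $[\frac23,\infty)$, and put
$\Theta(x)=(\theta(x_1),\dots,\theta(x_l))$. If $\dist(x_i,Q_i)<\frac13$, then
$\theta(x_i)\in Q_i$. It follows that $\Theta(N)\subset K$. It also follows that
no factor $b(\dist(x_i,Q_i))$ decreases along the segment from $x$ to
$\Theta(x)$. So the straight-line homotopy from $\id$ to $\Theta$ preserves $N$
and each $Q$. Therefore $\Theta\colon N\to K$ is a homotopy inverse of the
inclusion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ff}, only essential surjectivity remains. By
Lemma~\ref{lem:framed}, every object of $\Spc^{\mathrm{finite}}_{/BO}$ is
equivalent to a map $g\colon N\to BO$, where $N$ is a compact manifold with
trivial tangent bundle. Since $N$ is compact, $g$ factors up to homotopy through
a smooth map to a finite-dimensional Grassmannian. Thus $g$ classifies the stable
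class of a smooth vector bundle $V$ on $N$.

Let $q\colon X\to N$ be the unit disk bundle of $V$. Then $X$ is a compact
manifold with corners, $q$ is a homotopy equivalence, and
\[
TX\cong q^*TN\oplus q^*V
\]
is stably isomorphic to $q^*V$. So the stable tangent bundle of $X$ is classified
by $gq$, and $q$ gives an equivalence from $\tau(X)$ to $g\colon N\to BO$.
\end{proof}

\end{document}
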